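\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}

\begin{document}

\begin{center}
{\large\bf The effective action of $W_\infty[\lambda]$-gravity\\
and the $1/c$ expansion of $W_3$-gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The anomalous Ward identities of chiral $W_\infty[\lambda]$-gravity are
integrated at large central charge $c$, for every complex $\lambda$ and any
finite set of gauge fields. The derivative of the effective action with respect
to $\lambda$ is shown to be the chiral determinant of a scalar differential
operator. This equation is closed, although the Ward identities form an infinite
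chain, and it is solved by a factorization of pseudodifferential symbols. At
$\lambda=N$ the solution reduces to the action of $W_N$-gravity. For gauge
fields of spins 2 and 3 the equation is extended to a difference equation that
is exact in $c$. It gives every term of the $1/c$ expansion of the $W_3$ action
by quadratures, up to contact terms.
\end{abstract}

\section{INTRODUCTION}

The $W$-algebras of Zamolodchikov \cite{z} extend the Virasoro algebra by
currents of higher spin, at the price of nonlinear commutation relations.
Coupling these currents to gauge fields \cite{h} and integrating out the matter,
one obtains the effective (induced) action of chiral $W$-gravity. It generates
the connected correlators of the currents and generalizes Polyakov's action
\cite{pol}.

At large central charge the Ward identities for this action are local. Ooguri et
al.\ \cite{ossn} solved them for $W_3$ by reducing the $SL(3)$ Wess-Zumino
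model. De Boer and Goeree \cite{dbg1} extended the solution to the $W$-algebras
obtained from $sl_2$ embeddings in finite-dimensional Lie algebras; see also
\cite{bfk}. Karakhanyan \cite{k} recovered the $W_3$ action without a
Wess-Zumino term. He bosonized the currents and expressed the bosons through
fields whose Ward identities have no anomaly.

Two difficulties have remained. The first is finite $c$. The Ward identities
then become nonlocal \cite{ssn}, and Schoutens et al.\ \cite{ssn2} regarded
explicit expressions for all terms of the $1/c$ expansion as out of reach. The
all-order formula of de Boer and Goeree \cite{dbg2} is for a different
functional, in which the gauge fields are integrated over as well. Gaiotto et
al.\ \cite{grz} expressed the exact correlators of Miura operators through
Dunkl operators, separately for each number of points.

The second difficulty is an infinite number of spins. All $W_N$ are truncations
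of one nonlinear algebra $W_\infty[\lambda]$ \cite{fmr,kz,km}, which is the
symmetry of three-dimensional higher-spin gravity and of minimal model
holography \cite{gg1,cfp}. For non-integer $\lambda$, a single spin-3 gauge
field excites currents of all spins. The effective action is known for the
linear $W_\infty$ algebra \cite{npv}, and constant gauge fields have been
studied in connection with black holes \cite{kp}. We know of no solution for
general $\lambda$ and arbitrary gauge fields.

The present work approaches both difficulties by treating $\lambda$ as an
evolution variable. At large $c$ we prove that the action obeys
\begin{equation}
\label{main}
\frac{\p\Gamma_\lambda}{\p\lambda}=\log\det(\db-M),\qquad \Gamma_0=0,
\end{equation}
where $M$ is the scalar Lax operator of the Ward identities. Since $M$ contains
only currents conjugate to the gauge fields that are switched on, this is a
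closed Hamilton-Jacobi equation. We solve it for all $\lambda$. For spins 2 and
3 we then show that it is the classical limit of an exact equation, in which
multiplication by a determinant shifts $\lambda$ by a finite amount of order
$1/c$. As far as we know, both equations are new also as statements about $W_3$.

Two known ideas underlie the work. One is the Poisson-Lie group of symbols of
complex order, which Khesin and Zakharevich \cite{kz} showed to have
$W_{1+\infty}$ as its linearization. The other is the triality of
$W_\infty[\lambda]$ \cite{gg2,pr1,lin}.

In Sect.~2 the determinant is constructed. In Sect.~3 the Ward identities are
integrated and Eq.~(\ref{main}) is proved, and in Sect.~4 the spin-1 current is
removed. Sect.~5 brings the action to a local free-field form and recovers the
result of Ref.~\cite{k} at $\lambda=3$. Finally, Sect.~6 treats finite central
charge.

\section{Linear $W_{1+\infty}$-gravity}

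This section fixes the notation and repeats, for differential operators, the
construction of Polyakov and Wiegmann \cite{pw}; compare \cite{npv}.

We work on the complex plane, with $\p=\p_z$ and $\db=\p_{\bar z}$. The gauge
fields are smooth and compactly supported. All quantities are formal power series
in them, and every statement is meant degree by degree. A smooth function is
called \emph{decaying} if it is holomorphic outside a compact set and vanishes at
infinity. For compactly supported $f$, the convolution $\db^{-1}f$ with
$1/(\pi z)$ is the only decaying solution of $\db g=f$.

A symbol of order $\alpha\in\mathbb C$ is a series
$\sum_{k\ge0}a_k\p^{\alpha-k}$. Its order may grow with the degree in the gauge
fields. The operator $\db$ acts on the coefficients, and
\begin{equation}
\label{rules}
\p^\alpha a=\sum_{j\ge0}\binom\alpha j(\p^ja)\p^{\alpha-j},\qquad
[\log\p,a]=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}(\p^ja)\p^{-j}.
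\end{equation}
A symbol of integer order splits as $P=P_++P_-$. Here $P_+$ lies in the algebra
$\cD$ of differential operators and $P_-$ in the algebra $\cI$ of symbols of
negative order. Conjugation by a symbol with leading coefficient 1 preserves
$\cI$, and so does the commutator with $\log\p$. Let $\res P$ be the coefficient
of $\p^{-1}$ and $\Tr P=\pi^{-1}\int d^2z\,\res P$. If the coefficients of $P$
have compact support, then \cite{ad,kz}
\begin{equation}
\Tr(PQ)=\Tr(QP),\qquad \Tr[\log\p,P]=0 .
\end{equation}
Moreover, $\Tr(PQ)=0$ if both factors lie in $\cD$ or both lie in $\cI$.

The gauge field of the linear theory is a compactly supported operator
$M\in\cD$, and its current is a symbol $A\in\cI$. Following \cite{k}, we write
$R$ for a Ward identity:
\begin{equation}
\label{RA}
R_A=\db A-[M,\log\p+A]_-=0 .
\end{equation}
The anomaly is the term with $\log\p$. It is removed by passing to a differential
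operator $U$ that obeys
\begin{equation}
\label{RU}
R_U=\db U-MU=0 ,
\end{equation}
with $U-1$ decaying. This operator is unique and is found by iterating
$U=1+\db^{-1}(MU)$. Since $\db(U\log\p\,U^{-1})=[M,U\log\p\,U^{-1}]$, the
decaying solution of (\ref{RA}) is
\begin{equation}
\label{A}
A[M]=(U\log\p\,U^{-1}-\log\p)_- .
\end{equation}

To see that this current is a gradient, take two variations $\delta_1,\delta_2$
of $M$ and put $\eta_i=U^{-1}\delta_iU$. Then $\delta_iM=U(\db\eta_i)U^{-1}$ and
$\delta_iA=(U[\eta_i,\log\p]U^{-1})_-$, so that
\begin{equation}
\Tr(\delta_2M\,\delta_1A)=\Tr(\db\eta_2\,[\eta_1,\log\p])
=-\Tr(\eta_2\,[\db\eta_1,\log\p])=\Tr(\db\eta_1\,[\eta_2,\log\p]).
\end{equation}
There is no boundary term, because both $\eta_i$ decay. The result is symmetric
in the two variations. Hence there is a functional $\Omega$, which starts in
degree two, with
\begin{equation}
\label{Omega}
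\delta\Omega[M]=\Tr(\delta M\,A[M]).
\end{equation}

This functional is $\log\det(\db-M)$, regularized by splitting points in $z$.
The Green function of $\db-M$ is $G=U\db^{-1}U^{-1}$. In each degree $G(z,z')$
is, for $z\ne z'$, a finite sum of terms $a(z)a'(z')(z-z')^{-k}$. We expand $a'$
about $z$ and set $\bar z'=\bar z$. Next, we assign kernels to symbols by
\begin{equation}
\label{kernel}
a\p^{-k-1}\mapsto a(z)\frac{(z-z')^k}{k!},\qquad a\p^k\mapsto0,\qquad
a\p^k\log\p\mapsto-a(z)\p_z^k\frac1{z-z'}\qquad(k\ge0).
\end{equation}
This assignment commutes with multiplication by differential operators on either
side, a right factor acting on $z'$ by its transpose. For left factors and for
the right factor $\p$ this is immediate. For a function on the right it follows
from (\ref{rules}) and Taylor's formula. Therefore
$U\log\p\,U^{-1}\mapsto-\pi G$, and by (\ref{A}) the kernel of $A$ is
$-\pi G+(z-z')^{-1}$. The kernel of $\delta M\,A$ at $z'=z$ is
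$\res(\delta M\,A)$. Thus (\ref{Omega}) is minus the operator trace of
$\delta M\,G$ with the free pole subtracted, as claimed.

\section{$W_{1+\infty}[\lambda]$-gravity}

In the nonlinear theory the current $u_k$ of spin $k$ and its gauge field $x_k$
are coefficients of the symbols
\begin{equation}
L=(1+v)\p^\lambda,\quad v=\sum_{k\ge1}u_k\p^{-k},\qquad
X=\p^{-\lambda}Y,\quad Y=\sum_{k=1}^m\p^{k-1}x_k .
\end{equation}
The number $m$ is arbitrary, and $\Tr(Yv)=\pi^{-1}\int d^2z\sum_kx_ku_k$. At
large $c$ the currents obey the Gelfand-Dickey bracket \cite{fmr,kz}, and the
Ward identities are
\begin{equation}
\label{RL}
R_L=\db L-(LX)_+L+L(XL)_+=0 .
\end{equation}
The Lax operator is $M=(XL)_+$. It has order at most $m-1$ and contains only
$u_1,\dots,u_{m-1}$.

Equation (\ref{RL}) can be written as $\db L=L(XL)_--(LX)_-L$. It therefore
expresses each $\db u_k$ as a differential polynomial linear in the gauge
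fields, and it has a unique decaying solution. In each degree $u_k$ is a
polynomial in $\lambda$. This polynomial vanishes at $\lambda=0$, where $L=1$ is
the solution. We seek a functional $\Gamma_\lambda[x]$ with
\begin{equation}
\label{def}
\delta\Gamma_\lambda=\Tr(\delta Y\,v),\qquad \Gamma_\lambda[0]=0 .
\end{equation}
The effective action is $\Gamma_\lambda/\hbar$, where $\hbar\propto1/c$.

We first parametrize the solutions. Let $M_0$ be any compactly supported
differential operator of order at most $m-1$, and let $U_0$ be the corresponding
solution of (\ref{RU}). For each $t\in\mathbb C$ we perform the factorization
(of the type used by Mulase \cite{mul})
\begin{equation}
\label{fact}
U_0\p^t=L_tU_t,\qquad L_t\in(1+\cI)\p^t,\qquad U_t\in\cD .
\end{equation}
With $K=1-\p^{-t}U_0\p^t$, the condition on $U_t$ is
$U_t^{-1}=1+(KU_t^{-1})_+$. Since $K$ has no term of degree zero, the unique
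solution is
\begin{equation}
U_t^{-1}=1+K_++(KK_+)_++(K(KK_+)_+)_++\dots
\end{equation}
Thus $U_t$ and $L_t$ are local in $U_0$ and polynomial in $t$ in each degree.
The coefficients of $U_t-1$ and $L_t-\p^t$ decay, and $L_0=1$.

Put $M_t=(\db U_t)U_t^{-1}$. Applying $\db$ to $L_t=U_0\p^tU_t^{-1}$ gives
\begin{equation}
\label{Mt}
\db L_t=M_0L_t-L_tM_t,\qquad M_t=(L_t^{-1}M_0L_t)_+ .
\end{equation}
The second relation follows from the first because $L_t^{-1}\db L_t\in\cI$. It
shows that $M_t$ has compact support, so $U_t$ is the solution of (\ref{RU}) for
$M_t$. Now define the gauge fields by
\begin{equation}
\label{Y}
Y=(\p^\lambda L_\lambda^{-1}M_0)_+ .
\end{equation}
Then $X-L_\lambda^{-1}M_0\in\p^{-\lambda}\cI$, which implies
$(L_\lambda X)_+=M_0$ and $(XL_\lambda)_+=M_\lambda$. By (\ref{Mt}), the symbol
$L=L_\lambda$ solves the Ward identity (\ref{RL}), with $M=M_\lambda$. The map
$M_0\mapsto Y$ preserves the bound on the order and the support, and it equals
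the identity up to terms of higher degree. It is therefore invertible, and all
gauge fields are obtained in this way.

Next consider the dependence on $t$, denoting $d/dt$ by a dot. We have
\[
L_t^{-1}\dot L_t=U_t\log\p\,U_t^{-1}-\dot U_tU_t^{-1}.
\]
The left-hand side lies in $\log\p+\cI$, and the last term lies in $\cD$.
Comparing with (\ref{A}), and then differentiating the second relation in
(\ref{Mt}), we find
\begin{equation}
\label{flow}
L_t^{-1}\dot L_t=\log\p+A_t,\qquad \dot M_t=[M_t,\log\p+A_t]_+,\qquad
A_t=A[M_t].
\end{equation}
The nonlinear currents thus form an ordered exponential of the currents of the
linear theory.

This suggests adding up the Legendre transforms of the linear actions:
\begin{equation}
\label{S}
S_\lambda=\int_0^\lambda dt\,\bigl(\Tr(M_tA_t)-\Omega[M_t]\bigr).
\end{equation}
In each degree the integrand is a polynomial in $t$, so the path is irrelevant.
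Let us vary $M_0$ at fixed $\lambda$ and put $\xi_t=L_t^{-1}\delta L_t\in\cI$.
By (\ref{Omega}), the variation of the integrand is $\Tr(M_t\delta A_t)$. The
first equation in (\ref{flow}) gives $\delta A_t=\dot\xi_t+[\log\p+A_t,\xi_t]$,
and the second then gives
\begin{equation}
\Tr(M_t\delta A_t)=\Tr(M_t\dot\xi_t)+\Tr([M_t,\log\p+A_t]\,\xi_t)
=\frac d{dt}\Tr(M_t\xi_t).
\end{equation}
Since $\xi_0=0$, we obtain
\begin{equation}
\label{dS}
\delta S_\lambda=\Tr(M_\lambda\xi_\lambda)=\Tr(XL\,L^{-1}\delta L)
=\Tr(Y\delta v).
\end{equation}
Now vary $\lambda$ at fixed $M_0$. By (\ref{flow}),
$\p v/\p\lambda=LA_\lambda\p^{-\lambda}$, and hence
$\Tr(Y\,\p v/\p\lambda)=\Tr(M_\lambda A_\lambda)$. Together with (\ref{S}) and
(\ref{dS}), this shows that
\[
dS_\lambda=\Tr(Y\,dv)-\Omega[M]\,d\lambda
\]
for an arbitrary variation of $M_0$ and $\lambda$.

We arrive at the first main result. \emph{For every complex $\lambda$ the
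functional
\begin{equation}
\label{Gamma}
\Gamma_\lambda=\frac1\pi\int d^2z\sum_kx_ku_k
+\int_0^\lambda dt\,\bigl(\log\det(\db-M_t)-\Tr(M_tA_t)\bigr)
\end{equation}
integrates the Ward identities (\ref{RL}). Its total differential is}
\begin{equation}
\label{dG}
d\Gamma_\lambda=\frac1\pi\int d^2z\sum_ku_k\,dx_k+\log\det(\db-M)\,d\lambda .
\end{equation}
The first term of (\ref{dG}) is (\ref{def}), and the second is (\ref{main}).

In (\ref{main}) one substitutes $u_k=\pi\,\delta\Gamma_\lambda/\delta x_k$ in
$M$. Because $\Omega$ starts in degree two, the part of degree $n$ of the
right-hand side involves only the parts of $\Gamma_\lambda$ of lower degree.
Hence (\ref{main}) alone determines the action.

We have not used commutativity of the coefficients. If a matrix trace is included
in $\res$, the same results hold for matrix-valued gauge fields and currents.

\section{$W_\infty[\lambda]$-gravity}

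The algebra $W_\infty[\lambda]$ is the Dirac reduction by the constraint $u_1=0$
\cite{fmr,kz}. The coefficient of $\p^{\lambda-1}$ in (\ref{RL}) is
\begin{equation}
\db u_1=\res[X,L]=\p(Q-\lambda x_1).
\end{equation}
Here $Q$ is a differential polynomial, linear in $x_2,\dots,x_m$, and its part
independent of the currents is
$\sum_{k\ge2}\binom{k-1-\lambda}{k}\p^{k-1}x_k$. The constraint therefore
amounts to $x_1=Q/\lambda$.

Both the binomial coefficients and the $u_k$ are divisible by $\lambda$. This
equation can thus be solved degree by degree, and $x_1$ is compactly supported
and polynomial in $\lambda$. The coefficient of $dx_1$ in (\ref{dG}) now
vanishes. It follows that \emph{Eqs.~(\ref{main}), (\ref{Gamma}) and (\ref{dG})
hold unchanged for $W_\infty[\lambda]$}, with $x_2,\dots,x_m$ as the gauge
fields.

Let us write this out for $m=3$. At $u_1=0$ the rules (\ref{rules}) give
\begin{gather}
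Q=\frac{\lambda(\lambda-1)}2\p x_2
-\frac{\lambda(\lambda-1)(\lambda-2)}6\p^2x_3-(\lambda-2)x_3u_2,\\
M=x_3\p^2+\bigl(x_2-(\lambda-2)\p x_3\bigr)\p+x_1-(\lambda-1)\p x_2
+\frac{(\lambda-1)(\lambda-2)}2\p^2x_3+x_3u_2 .\nonumber
\end{gather}
The usual fields $h$ and $b$ couple to $u_2$ and to the primary current
$w=u_3-\frac12(\lambda-2)\p u_2$. This means $x_3=b$ and
$x_2=h+\frac12(\lambda-2)\p b$. Taking the derivative at fixed $h$ and $b$, we
get
\begin{gather}
\label{hb}
\frac{\p\Gamma_\lambda}{\p\lambda}=\log\det(\db-M)
+\frac1{2\pi}\int d^2z\,u_2\,\p b,\qquad
u_2=\pi\frac{\delta\Gamma_\lambda}{\delta h},\\
\label{Mhb}
M=b\p^2+\Bigl(h-\frac{\lambda-2}2\p b\Bigr)\p-\frac{\lambda-1}2\p h
+\frac{(\lambda-1)(\lambda-2)}{12}\p^2b+\frac2\lambda\,bu_2 .
\end{gather}
The Ward identity for $u_k$ contains the term $2b\,\p u_{k+1}$, so for generic
$\lambda$ all spins are coupled. Equation (\ref{hb}) nevertheless involves only
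the functional $\Gamma_\lambda[h,b]$.

Ordinary gravity provides a check. For $b=0$ the operator $M$ is the Lie
derivative on differentials of weight $(1-\lambda)/2$. Its determinant gives the
Polyakov action with central charge $1-3\lambda^2$. Integrating over $\lambda$
yields $\lambda(1-\lambda^2)$, the classical central charge of
$W_\infty[\lambda]$.

\section{Free fields and $W_3$-gravity}

We now extend the bosonization of Ref.~\cite{k} to all $\lambda$. Consider the
symbol
\begin{equation}
E_t=L_t^{-1}L_{t+1}=U_t\,\p\,U_{t+1}^{-1}.
\end{equation}
By the first expression it has order one and leading coefficient 1. By the second
it is a differential operator, and it annihilates the function
$e^{\phi_t}=U_{t+1}\cdot1$. Therefore
\begin{equation}
\label{miura}
E_t=e^{\phi_t}\p\,e^{-\phi_t},\qquad L_{t+1}=L_t(\p-\p\phi_t),\qquad
\db e^{\phi_t}=M_{t+1}\cdot e^{\phi_t}.
\end{equation}

We have $\xi_{t+1}=E_t^{-1}\xi_tE_t+E_t^{-1}\delta E_t$. Also,
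$E_tM_{t+1}E_t^{-1}=M_t-(\db E_t)E_t^{-1}$, and the last term lies in $\cI$.
Hence (\ref{dS}) gives
\begin{equation}
\delta(S_{t+1}-S_t)=\Tr(M_{t+1}E_t^{-1}\delta E_t)
=-\frac1\pi\int d^2z\,\db\phi_t\,\p\delta\phi_t .
\end{equation}
In the last step we used (\ref{miura}) and
$\res(Me^\phi\p^{-1}a)=(M\cdot e^\phi)\,a$. Integrating the variation, we find
\begin{equation}
\label{step}
S_{t+1}-S_t=-\frac1{2\pi}\int d^2z\,\p\phi_t\,\db\phi_t .
\end{equation}

For complex $\lambda$, define the sum of a polynomial by means of the Bernoulli
polynomials: $\sum_{t=0}^{\lambda-1}t^n=(B_{n+1}(\lambda)-B_{n+1}(0))/(n+1)$. In
each degree $S_t$ is a polynomial in $t$, and $S_0=0$. It is therefore the sum of
(\ref{step}), and
\begin{equation}
\label{bos}
\Gamma_\lambda=\frac1\pi\int d^2z\Bigl(\sum_kx_ku_k
+\frac12\sum_{t=0}^{\lambda-1}\p\phi_t\,\db\phi_t\Bigr).
\end{equation}
This action contains neither a determinant nor a Wess-Zumino term. It is local in
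the coefficients of $U_0$, which play the role of Polyakov's function $f$.

For $\lambda=N$ the sum is an ordinary one, and (\ref{miura}) is the Miura
transformation. Equation (\ref{bos}) is then the free-field form of the known
$W_N$ action. For $N=1$ the constraint $u_1=0$ gives $L=\p$, so that
$\Gamma_1=0$.

For $N=3$ the constraint reads $\phi_0+\phi_1+\phi_2=0$. We solve it by
\begin{equation}
\phi_0=\frac\gamma6\psi+\varphi,\qquad \phi_1=-\frac\gamma3\psi,\qquad
\phi_2=\frac\gamma6\psi-\varphi,\qquad \gamma^2=-12 .
\end{equation}
Multiplying out $L_3=E_0E_1E_2$, we obtain $u_2=2T$ and $w=2W/\gamma$, where
\begin{align}
T&=\p^2\varphi-\tfrac12(\p\varphi)^2+\tfrac12(\p\psi)^2,\\
W&=\p^3\psi-3\p\varphi\,\p^2\psi-\p^2\varphi\,\p\psi+2(\p\varphi)^2\p\psi
+\tfrac23(\p\psi)^3 .\nonumber
\end{align}
The action becomes
\begin{equation}
\Gamma_3=\frac2\pi\int d^2z\Bigl(\frac12(\p\varphi\,\db\varphi-\p\psi\,\db\psi)
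+hT+\gamma^{-1}bW\Bigr).
\end{equation}
Up to the normalization of $b$ and an overall factor, this is the action in
Sect.~4 of Ref.~\cite{k}.

The parametrization used there is recovered as well. Put $y_j=U_3\cdot z^j$ and
define $f=y_1/y_0$ and $f^2+2g=y_2/y_0$. The relation $E_tU_{t+1}=U_t\p$ gives
$e^{\phi_1-\phi_2}=\p f$ and $e^{\phi_0-\phi_1}=\p f\,(1+\p_f^2g)$, with
$\p_f=(\p f)^{-1}\p$. That is,
\begin{equation}
\varphi=\log\p f+\tfrac12\log(1+\p_f^2g),\qquad
\psi=\gamma^{-1}\log(1+\p_f^2g).
\end{equation}

\section{Finite central charge}

In this section functionals are generating functions of correlators at distinct
points. In other words, we keep only the terms that are multilinear in gauge
fields with pairwise disjoint supports, and we disregard contact terms.

The quantum $W_N$ algebra is generated by the coefficients of the normal-ordered
operator \cite{fl}
\begin{equation}
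L={:}(\p+J_1)\cdots(\p+J_N){:}\,,\qquad
\langle J_a(z)J_{a'}(0)\rangle=\frac{\hbar\,(\delta_{aa'}-1/N)}{z^2}.
\end{equation}
Its energy-momentum tensor is $-u_2/\hbar$, with $c=(N-1)(1-N(N+1)/\hbar)$, and
$w$ is its primary current of spin 3. By Wick's theorem the correlators of $u_2$
and $w$ are polynomials in $\hbar$, $N$ and $1/N$. Replacing $N$ by $\lambda$
defines the correlators of the quantum algebra $W_\infty[\lambda]$. We put
\begin{equation}
Z_\lambda[h,b]=\Bigl\langle\exp\frac1{\pi\hbar}\int d^2z\,(hu_2+bw)
\Bigr\rangle_\lambda,\qquad Z_1=1 .
\end{equation}

Consider the fields
\begin{align}
\label{rec}
u_2^+&=u_2+(\lambda+\epsilon)\Bigl(\frac{\p s}2-\frac{s^2}{2\lambda\epsilon}\Bigr),\\
w^+&=w-\frac\epsilon2\p u_2+\frac2\lambda su_2+(\lambda^2-\epsilon^2)
\Bigl(\frac{s^3}{3\lambda^2\epsilon^2}-\frac{s\,\p s}{2\lambda\epsilon}
+\frac{\p^2s}{12}\Bigr).\nonumber
\end{align}
Here $u_2$ and $w$ belong to the theory with parameter $\lambda$. The field $s$
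is an independent free current with
$\langle s(z)s(0)\rangle=\hbar\lambda\epsilon/((\lambda+\epsilon)z^2)$, and its
products are normal ordered.

For $\epsilon=1$ the fields (\ref{rec}) have the correlators of the theory with
parameter $\lambda+1$. This is the familiar recursive form of the Miura
transformation \cite{fl,rom}. Indeed, for $\lambda=N$ write the $N+1$ currents
as $J_1-s/N,\dots,J_N-s/N$ and $s$. The new operator is then $L$, with $\p$
replaced by $\p-s/N$, multiplied on the right by $\p+s$. Its coefficients are
(\ref{rec}). The statement extends to all $\lambda$ because the correlators are
rational in $\lambda$.

We need a step of order $\hbar$ instead. Put
\begin{equation}
\hbar=\nu(1+\nu),\qquad (\epsilon_1,\epsilon_2,\epsilon_3)=(1,\nu,-1-\nu).
\end{equation}
Applying Wick's theorem to (\ref{rec}) with $\epsilon=1$, one finds by induction
on $N$ that
\begin{equation}
\label{norms}
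\langle u_2(z)u_2(0)\rangle=-\frac{\hbar}{2z^4}\prod_i(\lambda-\epsilon_i),\qquad
\langle w(z)w(0)\rangle=\frac\hbar{6\lambda z^6}
\prod_i(\lambda-\epsilon_i)(\lambda-2\epsilon_i).
\end{equation}

We now quote the triality of $W_\infty[\lambda]$ \cite{gg2,pr1}, which follows
from Linshaw's uniqueness theorem \cite{lin}. Let the spin-3 primary be
normalized by its two-point function. Then its correlators with itself and with
the energy-momentum tensor depend on $\lambda$ and $\nu$ only through
$c=\prod_i(\lambda/\epsilon_i-1)$ and $\prod_i(\lambda/\epsilon_i-2)$.
Correlators with an odd number of spin-3 currents vanish.

The substitution $(\lambda,\nu)\to(\lambda/\nu,1/\nu)$ permutes the numbers
$\lambda/\epsilon_i$. It divides $\hbar$ by $\nu^3$ and the two correlators
(\ref{norms}) by $\nu^6$ and $\nu^8$. Hence the correlators of $(u_2,w)$ at
$(\lambda,\nu)$ equal those of $(\nu^3u_2,\nu^4w)$ at $(\lambda/\nu,1/\nu)$.

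On the other hand, (\ref{rec}) and the propagator of $s$ are homogeneous if
$\lambda$ and $\epsilon$ have weight 1, $s$ has weight 2, $\hbar$ and $u_2$ have
weight 3, and $w$ has weight 4. We apply the unit step at $(\lambda/\nu,1/\nu)$
and scale back. We conclude that for $\epsilon=\nu$ the fields (\ref{rec}) have
the correlators of the theory with parameter $\lambda+\nu$ and the same $\hbar$.
This step corresponds to one of the pseudodifferential Miura factors of
Proch\'azka and Rap\v c\'ak \cite{pr2}.

The average over $s$ can now be performed exactly. Write $s=\nu rJ$, where
$r^2=\lambda(1+\nu)/(\lambda+\nu)$ and $\langle J(z)J(0)\rangle=z^{-2}$. Up to
total derivatives,
\begin{equation}
\label{cubic}
\frac1\hbar\Bigl[\bigl(h-\frac\nu2\p b\bigr)u_2^++bw^+\Bigr]
=\frac{hu_2+bw}\hbar+\frac{\beta_3}3J^3-\frac{\beta_2}2J^2+\beta_1J ,
\end{equation}
with
\begin{gather}
\label{beta}
\beta_3=r\Bigl(1-\frac\nu\lambda\Bigr)b,\qquad \beta_2=h-\frac\lambda2\p b,\\
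\beta_1=\frac r{1+\nu}\Bigl(-\frac{\lambda+\nu}2\p h
+\frac{(\lambda+\nu)(\lambda+2\nu)}{12}\p^2b+\frac2\lambda\,bu_2\Bigr).\nonumber
\end{gather}

For $J=\p\sigma$ the fields ${:}e^{\mp\sigma}{:}$ are free fermions. By the rule
(\ref{kernel}), their normal-ordered bilinear is the symbol
\begin{equation}
\hat A={:}e^{-\sigma}[\log\p,e^\sigma]{:}=J\p^{-1}-\tfrac12(J^2+\p J)\p^{-2}
+\tfrac13(J^3+3J\p J+\p^2J)\p^{-3}+\dots
\end{equation}
Consequently $\langle\exp\Tr(M\hat A)\rangle=\det(\db-M)$. The last three terms
of (\ref{cubic}) equal $\res(M^{(\nu)}\hat A)$, up to total derivatives, for
\begin{equation}
\label{Mnu}
M^{(\nu)}=\beta_3\p^2+(\beta_2+\p\beta_3)\p+\beta_1+\tfrac12\p\beta_2
+\tfrac16\p^2\beta_3 .
\end{equation}

This gives the second main result. \emph{At finite central charge the generating
functional obeys the closed equation
\begin{equation}
\label{exact}
Z_{\lambda+\nu}\bigl[h-\tfrac\nu2\p b,\,b\bigr]
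=\det(\db-M^{(\nu)})\,Z_\lambda[h,b],
\end{equation}
where $u_2$ in $M^{(\nu)}$ stands for $\pi\hbar\,\delta/\delta h$, acting on
$Z_\lambda$ only.}

There are two simple checks. For $b=0$ the determinant has central charge
$1-3\lambda(\lambda+\nu)/(1+\nu)$, which equals $c(\lambda+\nu)-c(\lambda)$. For
$\nu=2$ one step leads from $\lambda=1$ to $\lambda=3$ and expresses $Z_3$ as a
single determinant. This is the known free-field point $c=-2$ of $W_3$.

It remains to extract the $1/c$ expansion. A connected Wick diagram with $n$
vertices has at least $n-1$ propagators, so
$\hbar\log Z_\lambda=\sum_{k\ge0}\hbar^k\Gamma^{(k)}_\lambda$. Introduce
$D=\p/\p\lambda-\frac12\int d^2z\,\p b\,\delta/\delta h$ and the cumulants
$C_p=(\pi\hbar)^p\,\delta^p\log Z_\lambda/\delta h^p$ of $u_2$. Dividing
(\ref{exact}) by $Z_\lambda$ and taking the logarithm, we get
\begin{equation}
\label{cum}
(e^{\nu D}-1)\log Z_\lambda=\log\Bigl[\exp\Bigl(\sum_{p\ge2}\frac1{p!}\,
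C_p\cdot\frac{\delta^p}{\delta u_2^p}\Bigr)\,e^{\Omega[M^{(\nu)}]}
\Bigr]_{u_2=C_1}.
\end{equation}
The dot denotes integration over the common arguments.

We expand in $\nu$, on the branch $r\to1$. At $\nu=0$ the operator (\ref{Mnu})
coincides with (\ref{Mhb}), and the leading order of (\ref{cum}) is exactly
(\ref{hb}). The initial values at $\lambda=1$ also agree. Thus
$\Gamma^{(0)}_\lambda$ is the action of Sect.~4, as it should be.

The cumulant $C_p$ is of order $\nu^{p-1}$. At order $\nu^k$, therefore, the
functional $\Gamma^{(k)}$ enters (\ref{cum}) only through $D$ on the left and
through $C_1$ on the right. Hence, for all $k\ge1$,
\begin{equation}
\label{transport}
\Bigl(D-\pi\frac{\delta\Omega}{\delta u_2}\cdot\frac\delta{\delta h}\Bigr)
\Gamma^{(k)}_\lambda=F_k,\qquad \Gamma^{(k)}_1=0 .
\end{equation}
Here $\Omega$ is evaluated at $\nu=0$ and
$u_2=\pi\,\delta\Gamma^{(0)}/\delta h$. The source $F_k$ is read off from
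(\ref{cum}) and contains only $\Gamma^{(0)},\dots,\Gamma^{(k-1)}$. For example,
\begin{equation}
F_1=\Omega-\frac12D^2\Gamma^{(0)}
+\Tr\Bigl(\frac{\p M^{(\nu)}}{\p\nu}\Big|_{\nu=0}A[M]\Bigr)
+\frac{\pi^2}2\frac{\delta^2\Gamma^{(0)}}{\delta h^2}\cdot
\Bigl(\frac{\delta^2\Omega}{\delta u_2^2}
+\frac{\delta\Omega}{\delta u_2}\frac{\delta\Omega}{\delta u_2}\Bigr).
\end{equation}

Apart from $\p/\p\lambda$, every term of the operator in (\ref{transport}) raises
the degree in $b$. Each coefficient of $\Gamma^{(k)}_\lambda$ in its expansion in
$b$ is therefore the integral of known quantities along a path from 1 to
$\lambda$ that avoids 0. Ending the path at $\lambda=3$, where $\hbar=24/(2-c)$,
we obtain all terms of the $1/c$ expansion of the effective action of
$W_3$-gravity.

\section{Conclusion}

The effective action of chiral $W_3$-gravity is one point of a flow in $\lambda$
generated by a scalar chiral determinant. At large $c$ the flow has been solved
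for all $\lambda$ and all spins, in the two forms (\ref{Gamma}) and (\ref{bos}).
At finite $c$ it becomes the exact equation (\ref{exact}), and the corrections of
all orders follow from one linear equation, (\ref{transport}).

The results have the following limits. They concern formal power series on the
plane, and no claim is made about convergence. The corrections $\Gamma^{(k)}$ are
given by iterated quadratures, not by local expressions like (\ref{bos}), and
their contact terms have not been considered. The exact equation is restricted to
spins 2 and 3, because from spin 4 on a polynomial in one boson need not be a
fermion bilinear. It would be interesting to find the corresponding flow on
surfaces of higher genus and for the nonchiral action.

\end{document}
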